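\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\def\O{\mathcal{O}}
\def\P{\mathbb{P}}
\def\Ga{\mathbb{G}_a}
\def\g{\mathfrak{g}}
\def\Vt{\widetilde{V}}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Invariants of $\alpha_4$ and the Frobenius map on rank $2$ vector bundles
over a supersingular genus $2$ curve in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $2$, let $X$ be a smooth
proper curve of genus $2$ over $k$, and let $F:X\to X_1$ be the relative Frobenius.
We write $J$ for the Jacobian of $X$ and $M_X$ for the moduli space of semistable
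rank $2$ bundles with trivial determinant. An index $1$ marks the corresponding
objects for $X_1$. Fix a Weierstrass point $w$. The theta characteristic
$\kappa=\O_X(w)$ determines a symmetric theta divisor $\Theta\subset J$ and the
Narasimhan--Ramanan isomorphism
$$D:M_X\xrightarrow{\ \sim\ }|2\Theta|\cong\P^3,\qquad
\operatorname{Supp}D(E)=\{L\in J\mid H^0(E\otimes\kappa\otimes L)\neq0\}$$
([NR]; for characteristic $2$, see [LP1], section 5, and [LP2]). Under $D$, the
Verschiebung $V:M_{X_1}\dashrightarrow M_X$, $E\mapsto F^*E$, becomes a rational map
$\Vt:|2\Theta_1|\dashrightarrow|2\Theta|$. Its equations tell us which bundles are
Frobenius pull-backs and which are destabilized by Frobenius.

These equations were found one Hasse--Witt invariant at a time. Laszlo and Pauly
treated ordinary curves with theta groups and an addition formula [LP1], and reached
Hasse--Witt invariant $1$ by degeneration [LP2]. Ducrohet settled the supersingular
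case ([D1], Theorem 4.2), showing that in suitable coordinates
\begin{equation}\label{main}
\Vt(y_1:y_2:y_3:y_\infty)=(y_2^2:\ y_1^2:\ y_2y_3+y_1y_\infty:\ y_\infty^2+y_1y_2).
\end{equation}
His proof, the only one we know of, deforms $X$ to an ordinary curve over $k[[s]]$,
constructs an integral basis of second order theta functions, and expands the
quadrics of Laszlo and Pauly in that basis to find their limit.

In this paper, we prove (\ref{main}) with no deformation and no equation for the
curve (Theorem \ref{theo}). The kernel $G$ of $F^*:J_1\to J$ is the group scheme
$\alpha_4$ (section 2). The linear forms on $|2\Theta_1|$ make up its regular
representation (section 3). The equations of $\Vt$ are four independent
$G$-invariant quadrics, and the quadrics (\ref{main}) span all the invariant ones
(section 4). This also explains why the modulus of the curve is absent from
(\ref{main}). The argument is no longer for an arbitrary curve $X$, so we give it in
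that generality and obtain one formula for all three Hasse--Witt invariants.
Section 5 draws the consequences for vector bundles and is not needed for the theorem.

Two ideas come from the ordinary case in [LP1]: that $\Vt$ is determined by its
restriction to the Kummer surface, and that $G$ acts on second order theta functions.
There $G\cong(\mathbb{Z}/2\mathbb{Z})^2$ permutes the canonical theta basis, and our
Proposition \ref{regular} replaces that basis when $G$ is not reduced. In odd
characteristic, equivariance under $2$-torsion points is used to study $\Vt$ in [LP2]
and [D2]. Apart from the isomorphism $D$, which is needed to define $\Vt$, we use no
result of these papers. The other ingredients are textbook facts on Jacobians and
finite group schemes.

\section{The Verschiebung of the Jacobian}

Let $v:J_1\to J$ be the isogeny $L\mapsto F^*L$ and let $G$ be its scheme-theoretic
kernel. Under the autoduality of Jacobians, $v$ is dual to the relative Frobenius
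$F_J:J\to J_1$, and $F_J\circ v=[2]$.

\subsection{The kernel}

We recall three facts.
\begin{enumerate}
\item[(a)] Dual isogenies have Cartier dual kernels ([M], \S15, Theorem 1).
\item[(b)] If a finite commutative group scheme is killed by Frobenius and has
restricted Lie algebra $\g$, then the Hopf algebra of its Cartier dual is
$\Sym(\g)/(\xi^2-\xi^{[2]},\ \xi\in\g)$, the elements of $\g$ being primitive
([M], \S14).
\item[(c)] The Lie algebra of $J$ is $H^1(X,\O_X)$, and $\xi\mapsto\xi^{[2]}$ is the
action of the absolute Frobenius ([M], \S15, Theorem 3).
\end{enumerate}

\begin{lem}\label{kernel}
For some $\beta,\gamma\in k$, the group scheme $G$ is isomorphic to the subgroup
scheme of $\Ga$ with equation $t^4+\beta t^2+\gamma t=0$. If $X$ is supersingular,
then $\beta=\gamma=0$, that is, $G\cong\alpha_4$.
\end{lem}

\begin{proof}
By (a) and (c), the Hopf algebra $k[G]$ is given by (b) with $\g=H^1(X,\O_X)$.
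The line bundle $B=F_*\O_X/\O_{X_1}$ has Euler characteristic $0$, hence degree $1$.
So the kernel $H^0(B)$ of $F^*:H^1(\O_{X_1})\to H^1(\O_X)$ has dimension at most $1$,
and the matrix $(m_{ij})$ of the semilinear map $\xi\mapsto\xi^{[2]}$ in a basis of
$\g$ is nonzero. Therefore the cubic form
$$\det(\xi,\xi^{[2]})=m_{21}\xi_1^3+m_{11}\xi_1^2\xi_2+m_{22}\xi_1\xi_2^2+m_{12}\xi_2^3$$
is nonzero, and $\g$ has a basis of the form $t,\,t^{[2]}$. Writing
$(t^{[2]})^{[2]}=\beta t^{[2]}+\gamma t$, we get
$k[G]=k[t]/(t^4+\beta t^2+\gamma t)$ with $t$ primitive.

If $X$ is supersingular, $J_1(k)$ has no point of order $2$. Then $G(k)=0$, so $0$ is
the only root of $t^4+\beta t^2+\gamma t$.
\end{proof}

\subsection{Descent of $\O(2\Theta_1)$}

\begin{lem}\label{descent}
There is a line bundle $N$ on $J$ such that
$$v^*N\cong\O(2\Theta_1),\qquad N^2\cong\O(2\Theta),\qquad h^0(J,N)=1.$$
If $X$ is supersingular, then $N\cong\O(\Theta)$.
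\end{lem}

\begin{proof}
Since $F_J^*\Theta_1=2\Theta$ and $\Theta_1$ is symmetric, we have
$2v^*\Theta=[2]^*\Theta_1\sim4\Theta_1$. Thus $\O(2\Theta_1-v^*\Theta)$ is killed by
$2$. It lies in $\Pic^0(J_1)$, because the N\'eron--Severi group of an abelian
variety is torsion free. The map $v^*:\Pic^0(J)\to\Pic^0(J_1)$ is identified with
$F_J$, so it is bijective on $k$-points. Hence
$\O(2\Theta_1-v^*\Theta)\cong v^*\eta$ for some $\eta\in\Pic^0(J)$ with $\eta^2$
trivial. Take $N=\O(\Theta)\otimes\eta$, which is a translate of $\O(\Theta)$. In the
supersingular case $\eta$ itself is trivial.
\end{proof}

\section{The space $H^0(J_1,\,\O(2\Theta_1))$}

\subsection{The Kummer surface}

The semistable boundary of $M_X$ corresponds under $D$ to the image $\Kum_X$ of the
Kummer morphism
$$\varphi:J\to|2\Theta|,\qquad
a\mapsto D(a\oplus a^{-1})=T_a^*\Theta+T_{-a}^*\Theta,$$
where $T_a$ is translation by $a$. This morphism classifies the family of divisors
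obtained by adding the pull-backs of $\Theta$ under the sum and difference maps
$J\times J\to J$. So, if $\Pi_b\subset|2\Theta|$ is the plane of divisors passing
through a point $b\in J$, the symmetry of $\Theta$ gives
\begin{equation}\label{plane}
\varphi^*\Pi_b=T_b^*\Theta+T_{-b}^*\Theta .
\end{equation}
In particular $\varphi^*\O(1)\cong\O(2\Theta)$. The next lemma is classical. We
include a proof to make clear that it holds for every curve in characteristic $2$.

\begin{lem}\label{kummer}
The surface $\Kum_X$ is a quartic. Consequently, $\varphi^*$ identifies the linear
forms on $|2\Theta|$ with $H^0(J,\O(2\Theta))$, and is injective on quadratic forms.
\end{lem}

\begin{proof}
The translates of $\Theta\cong X$ are smooth, irreducible and pairwise distinct, so
the fibers of $\varphi$ are the sets $\{a,-a\}$. Suppose that $2a\neq0$. All but
finitely many points $b$ of $T_a^*\Theta$ lie outside $T_{-a}^*\Theta$. For such $b$,
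the divisor (\ref{plane}) is smooth at $a$, and its tangent direction there is that
of $\Theta$ at $a+b$. This direction varies with $b$, since the Gauss map of $\Theta$
is the canonical map of $X$. Hence $d\varphi$ is injective at $a$.

Thus $J\to\Kum_X$ is separable of degree $2$, and $\deg\Kum_X=(2\Theta)^2/2=4$. An
irreducible quartic surface lies in no plane and no quadric. As
$h^0(\O(2\Theta))=4$, the lemma follows.
\end{proof}

\subsection{Finding a basis}

Using Lemma \ref{descent}, fix isomorphisms $\varphi^*\O(1)\cong N^2$ and
$\varphi_1^*\O(1)\cong v^*N$. By Lemma \ref{kummer} for $X_1$, the space of linear
forms on $|2\Theta_1|$ is
$$W=H^0(J_1,\,v^*N).$$
The isogeny $v$ is a $G$-torsor. So $G$ acts linearly on each space
$H^0(J_1,v^*N^n)$, compatibly with products, and the invariants are $v^*H^0(J,N^n)$.
Here, as always, a representation is a comodule $\rho:W\to W\otimes k[G]$, and $x$ is
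invariant if $\rho(x)=x\otimes1$.

\begin{prop}\label{regular}
The representation $W$ is isomorphic to the regular representation $k[G]$. Hence
there are coordinates $x_0,x_1,x_2,x_3$ on $|2\Theta_1|$ on which $G$ acts by
\begin{equation}\label{action}
\begin{array}{ll}
x_0\mapsto x_0, & x_1\mapsto x_1+sx_0,\\[2pt]
x_2\mapsto x_2+s^2x_0,\qquad & x_3\mapsto x_3+sx_2+s^2x_1+s^3x_0,
\end{array}
\end{equation}
with coefficients in $k[s]/(s^4+\beta s^2+\gamma s)$.
\end{prop}

\begin{proof}
The subspace $W^G=v^*H^0(J,N)$ is a line. Choose a linear form $\ell:W\to k$ that is
nonzero on it. The map $(\ell\otimes1)\circ\rho:W\to k[G]$ is $G$-equivariant and
sends $x\in W^G$ to the constant $\ell(x)$. Its kernel is therefore a representation
with no nonzero invariant vector. Now $G\subset\Ga$ is unipotent, so each of its
nonzero representations has a nonzero invariant vector ([W], section 8.3). The map is
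thus injective, and it is bijective because both spaces have dimension $4$.

Let $x_i\in W$ correspond to $t^i\in k[G]$. The formulae (\ref{action}) are the
expansions of $(t+s)^i$.
\end{proof}

\section{Equations of $\Vt$ for a genus 2 curve in characteristic 2}

Let $U\subset|2\Theta_1|$ be the open set corresponding to the bundles $E$ for which
$F^*E$ is semistable. The map $\Vt$ is a morphism on $U$. An extension of two line
bundles of degree $0$ pulls back to another such extension, so $U$ contains
$\Kum_{X_1}$ and
\begin{equation}\label{square}
\Vt\circ\varphi_1=\varphi\circ v .
\end{equation}

\begin{lem}\label{invariant}
The map $\Vt$ is given by four linearly independent $G$-invariant quadratic forms.
\end{lem}

\begin{proof}
Choose coordinates $z_i$ on $|2\Theta|$, and write $\Vt=(q_i)$, where the $q_i$ are
forms of some degree $d$ with no common factor. They have no common zero on $U$, and
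there is an isomorphism $\Vt^*\O(1)\cong\O(d)$ over $U$ taking $\Vt^*z_i$ to $q_i$.
By (\ref{square}), its pull-back under $\varphi_1$ is an isomorphism
$v^*N^2\cong v^*N^d$ taking $v^*\varphi^*z_i$ to $\varphi_1^*q_i$. Since $v^*N$ is
ample, $d=2$. The isomorphism is then multiplication by a constant $c\neq0$, so
\begin{equation}\label{pullback}
\varphi_1^*q_i=c\,v^*\varphi^*z_i\qquad\text{in }H^0(J_1,\,v^*N^2).
\end{equation}
The four sections on the right are $G$-invariant, and they are linearly independent
by Lemma \ref{kummer}. The same holds for the $q_i$, because the multiplication map
$\varphi_1^*:\Sym^2W\to H^0(J_1,v^*N^2)$ is $G$-equivariant and, by Lemma
\ref{kummer} again, injective.
\end{proof}

\begin{lem}\label{quadrics}
The quadratic forms invariant under {\rm(\ref{action})} have the basis
$$\begin{array}{ll}
Q_1=x_0^2, & Q_2=x_2^2+\beta x_0x_2+\gamma x_0x_1,\\[2pt]
Q_3=x_1x_2+x_0x_3,\qquad & Q_\infty=x_1^2+x_0x_2.
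\end{array}$$
\end{lem}

\begin{proof}
The substitution (\ref{action}) fixes $Q_1$ and adds
$(s^4+\beta s^2+\gamma s)x_0^2=0$ to $Q_2$. It adds $x_0(sx_2+s^2x_1+s^3x_0)$ to both
terms of $Q_3$, and $s^2x_0^2$ to both terms of $Q_\infty$. So the four forms are
invariant. They are independent, since the first monomial of each is absent from the
other three.

Let $q$ be an invariant quadratic form. After subtracting a combination of the
$Q_\bullet$, we may assume that $x_0^2$, $x_2^2$, $x_1x_2$ and $x_1^2$ do not occur
in $q$. Thus
$$q=x_0(c_1x_1+c_2x_2+c_3x_3)+x_3(d_1x_1+d_2x_2+d_3x_3).$$
Apply (\ref{action}), remembering that $s,s^2,s^3$ are linearly independent over $k$.
The coefficient of $x_2^2$ becomes $d_2s+d_3s^2$, so $d_2=d_3=0$. That of $x_1^2$ is
then $d_1s^2$, so $d_1=0$. That of $x_0^2$ is then $c_1s+c_2s^2+c_3s^3$, so $q=0$.
\end{proof}

By these two lemmas, the $q_i$ and the $Q_\bullet$ are bases of the same vector
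space. A linear change of the coordinates on $|2\Theta|$ turns the first basis into
the second. Renaming $(y_1,y_2,y_3,y_\infty)=(x_2,x_0,x_3,x_1)$ to match the notation
of [D1], we arrive at our result.

\begin{theo}\label{theo}
Let $X$ be a smooth proper genus $2$ curve over an algebraically closed field of
characteristic $2$, and let $\beta,\gamma$ be as in Lemma \ref{kernel}. In suitable
coordinates $(y_1:y_2:y_3:y_\infty)$ on $|2\Theta_1|$ and $(z_1:z_2:z_3:z_\infty)$ on
$|2\Theta|$, one has
$$\Vt(y)=\big(y_2^2:\ y_1^2+\beta y_1y_2+\gamma y_2y_\infty:\
y_2y_3+y_1y_\infty:\ y_\infty^2+y_1y_2\big).$$
When $X$ is supersingular, $\beta=\gamma=0$ and
$$\Vt(y)=\big(y_2^2:\ y_1^2:\ y_2y_3+y_1y_\infty:\ y_\infty^2+y_1y_2\big).$$
\end{theo}

\begin{rem}
As in Theorem 4.2 of [D1], the coordinates $y_\bullet$ need not be the Frobenius
twists of the $z_\bullet$. Besides that theorem, the computations of [D1] express the
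relation between the two systems, and the equation of $\Kum_X$, in terms of an affine
model of $X$. We do not rederive these supplementary formulae. The first is used in
[D1] to iterate the Frobenius map, which we do below without it.
\end{rem}

\section{Frobenius action on $M_X$ in the supersingular case}

The following description of $V$ is due to Ducrohet ([D1], Propositions 5.1 and 5.3).
Let $H_1$ be the plane $y_2=0$ in $|2\Theta_1|$ and $H$ the plane $z_1=0$ in
$|2\Theta|$.

\begin{prop}
Assume that $X$ is supersingular.
\begin{enumerate}
\item Frobenius destabilizes exactly one bundle of $M_{X_1}$. It is
$F_*\kappa^{-1}$, and its coordinates are $(0:0:1:0)$.
\item The map $\Vt$ induces a bijective morphism of degree $4$ from
$|2\Theta_1|\setminus H_1$ to $|2\Theta|\setminus H$. It contracts the lines of $H_1$
through $(0:0:1:0)$ to the points of a conic, which as a set is $\Kum_X\cap H$.
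\item If $[E]\in M_X$ and $F_{\rm abs}^*E$ is semistable, then so are all the iterated
pull-backs of $E$ by the absolute Frobenius $F_{\rm abs}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We argue as in [LP1], Proposition 6.1. Let $[E]\in M_{X_1}$, and suppose that
$F^*E$ has a quotient line bundle $L$ of negative degree. The adjoint map $E\to F_*L$
is injective: otherwise its image would be a line bundle $A$ of degree $\geq0$ with a
nonzero map $F^*A\to L$. As $\chi(E)=-2\geq\chi(F_*L)$, it is an isomorphism. Now
$F^*F_*L$ is an extension of $L$ by $L\otimes\omega_X$, so $L^{-2}\cong\omega_X$.
Since $J(k)$ has no point of order $2$, we get $L\cong\kappa^{-1}$. Hence at most one
point lies outside $U$, and the base point $(0:0:1:0)$ of (\ref{main}) is such a point.

(2) On the affine space $y_2=1$, the functions $y_\infty,Q_3,Q_\infty$ are
coordinates and $Q_2=Q_\infty^2+y_\infty^4$. This gives the first assertion. On $H_1$
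the map is $(0:y_1^2:y_1y_\infty:y_\infty^2)$, whose image is a smooth conic. By
(\ref{square}), $\Kum_X$ lies in the image of $\Vt$. The curve $\Kum_X\cap H$ is
therefore contained in this conic, hence equal to it.

(3) It is enough to show that if $[E]\in M_X$ lies in the image of $V$, then
$F_{\rm abs}^*E$ is semistable. Suppose not. Then $E$ is stable, and by (1) its twist
on $X_1$ is $F_*\kappa^{-1}$. As $F^*\kappa_1=\kappa^2$, the projection formula gives
$h^0(E\otimes\kappa)=h^0(\kappa)=1$, so $D(E)\in\Pi_0$. On the other hand, $y_2$
spans $W^G=v^*H^0(J,\O(\Theta))$. By (\ref{pullback}) and (\ref{plane}), we get
$\varphi^*H=2\Theta=\varphi^*\Pi_0$, whence $H=\Pi_0$. Now (2) puts $D(E)$ on
$\Kum_X$, contradicting the stability of $E$.
\end{proof}

\section*{References}

\begin{enumerate}
\item[{[D1]}] \textsc{L. Ducrohet}: \emph{The action of the Frobenius map on rank $2$
vector bundles over a supersingular genus $2$ curve in characteristic $2$},
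arXiv:math/0504500 (2005).

\item[{[D2]}] \textsc{L. Ducrohet}: \emph{The Frobenius action on rank $2$ vector
bundles over curves in small genus and small characteristic}, Ann. Inst. Fourier
{\bf59} (2009), 1641--1669.

\item[{[LP1]}] \textsc{Y. Laszlo, C. Pauly}: \emph{The action of the Frobenius map on
rank $2$ vector bundles in characteristic $2$}, J. Algebraic Geom. {\bf11} (2002),
219--243.

\item[{[LP2]}] \textsc{Y. Laszlo, C. Pauly}: \emph{The Frobenius map, rank $2$ vector
bundles and Kummer's quartic surface in characteristic $2$ and $3$}, Adv. Math.
{\bf185} (2004), 246--269.

\item[{[M]}] \textsc{D. Mumford}: \emph{Abelian varieties}, Tata Institute of
Fundamental Research Studies in Mathematics {\bf5}, Bombay, 1970.

\item[{[NR]}] \textsc{M.S. Narasimhan, S. Ramanan}: \emph{Moduli of vector bundles on
a compact Riemann surface}, Ann. of Math. {\bf89} (1969), 14--51.

\item[{[W]}] \textsc{W.C. Waterhouse}: \emph{Introduction to affine group schemes},
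Graduate Texts in Mathematics {\bf66}, Springer, New York, 1979.
\end{enumerate}

\end{document}
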